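\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bR}{\mathbf R}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title[The sharp regularity threshold for the JMGT equation]{The sharp regularity threshold for global existence for the Jordan--Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dissipative Jordan--Moore--Gibson--Thompson equation in $\R^3$. We prove that all sufficiently small smooth data in $H^s\times H^\sigma\times H^{\sigma-1}$ generate global smooth solutions if and only if $s\ge 3/2$ and $\sigma>1$. Outside this range, arbitrarily small smooth data can blow up in an arbitrarily short time. In the scale $B^s_{2,1}\times B^s_{2,1}\times B^{s-1}_{2,1}$, where Said-Houari obtained global existence for $s=7/2$, the exact threshold is $s=3/2$. The existence theorem covers rough data, and only requires the initial potential to be small in $\dot B^{3/2}_{2,\infty}$. For regular data we obtain the decay rates of the linear equation, with no smallness of the higher-order or negative Besov norms.
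\end{abstract}

\maketitle

\section{Introduction}

Sound waves of large amplitude in a viscous, heat-conducting fluid are classically described by the Kuznetsov equation. When Fourier's law is replaced by Cattaneo's law, signals travel at finite speed, and the velocity potential solves the Jordan--Moore--Gibson--Thompson (JMGT) equation. With the speed of sound normalized to one, the Cauchy problem in $\R^3$ is
\begin{equation}\label{JMGT}
\begin{aligned}
&Pu:=\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=\p_t\big(\kappa u_t^2+|\nabla u|^2\big),\\
&(u,u_t,u_{tt})|_{t=0}=\bU_0=(u_0,u_1,u_2).
\end{aligned}
\end{equation}
Here $\tau$ is the relaxation time, $\beta$ is the diffusivity parameter and $\kappa=B/(2A)>0$ measures the nonlinearity of the medium. We always work in the dissipative case $0<\tau<\beta$. The survey \cite{Kal} describes the model and the theory in bounded domains.

The linear problem in the whole space was analyzed by Pellicer and Said-Houari \cite{PS}. Racke and Said-Houari \cite{RS} proved global existence for \eqref{JMGT} with small data in $H^s\times H^s\times H^{s-1}$, $s>7/2$. Said-Houari \cite{SH} lowered this to $B^{7/2}_{2,1}\times B^{7/2}_{2,1}\times B^{5/2}_{2,1}$, and obtained decay rates under an additional smallness condition in $\dot B^{-3/2}_{2,\infty}$. In \cite{SH2} he showed that the highest Sobolev norms of sufficiently regular data may be large.

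To our knowledge, the lowest regularity reached so far for \eqref{JMGT} is that of Chen and Takeda \cite{CT}. In $\R^3$ they take data small in $L^1$ and in
\[
H^{\sigma+1}\times H^\sigma\times H^{\sigma-1},\qquad \sigma>3/2.
\]
The same class is used for a weakly damped variant in \cite{CLL}. For the Westervelt version, which has no gradient nonlinearity, Chen \cite{Chen} treats small data in $H^\sigma\times H^\sigma\times H^{\sigma-1}$, $\sigma>3/2$, with extra integrability. He also treats rougher complex data with Fourier support in an octant. Blow-up for a JMGT model in bounded domains was proved by Nikoli\'c and Winkler \cite{NW}.

The aim of this paper is to find out how much regularity is really needed. In Sobolev spaces the answer is
\[
H^{3/2}\times H^\sigma\times H^{\sigma-1},\qquad\sigma>1,
\]
with no integrability assumption. Compared with \cite{CT}, this saves a full derivative on $u_0$ and half a derivative on $u_1$ and $u_2$. Our blow-up theorem shows that neither condition can be relaxed.

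There are two thresholds because, at high frequencies, $P$ has two damped wave modes and one mode that does not propagate; see \cite{MMT}. The condition $\sigma>1$ comes from the waves. It corresponds to the $H^2$ threshold for quadratic semilinear wave equations, due to Ponce and Sideris \cite{PoSi} and Lindblad \cite{Lin}. The other mode carries the roughness of $u_0$, and acts on the waves through a first-order term which cannot be treated as a perturbation.

We first construct this non-propagating part from a nonlinear elliptic equation with memory. We then remove the first-order term by an exponential change of unknown at each frequency. This is the Cole--Hopf--Nirenberg substitution, localized in the manner of Tao's gauge transform \cite{Tao}. Since $u_0$ may be unbounded, the exponentials are kept as weights in the norms. The potentials that remain are controlled by the restriction and resolvent estimates of \cite{Tom,KRS}, as is familiar for Schr\"odinger operators with $L^{(n+1)/2}$ potentials \cite{IJ}. The use of different indices at low and high frequencies follows Danchin \cite{Dan}.

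Section~\ref{sec:prel} introduces the decomposition of the solution and the norms. Section~\ref{sec:main} states and discusses the results. Section~\ref{sec:apriori} contains the main estimate and the proof of global existence. Section~\ref{sec:reg} treats regular solutions and their decay, and Section~\ref{sec:blow} proves blow-up. Appendix~\ref{app} collects product laws and an estimate for the damped wave equation.

\subsection{Notation}
We set $\p=(\p_t,\nabla)$, $\bU=(u,u_t,u_{tt})$ and
\[
Q(f,h)=\kappa f_th_t+\nabla f\cdot\nabla h,\quad Q=Q(u,u),\quad c=\sqrt{\beta/\tau},\quad \nu=1-\frac\tau\beta,\quad\gamma=\frac{\nu}{2\tau}.
\]
Outside Section~\ref{sec:blow}, functions may be complex-valued; the dot product is bilinear. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $L^qL^p$ for $L^q_tL^p_x$. In $L^p_xL^q_t$ the time norm is taken first. The Chemin--Lerner spaces are denoted by $\widetilde L^qB^s_{2,1}$; see \cite{BCD}.

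The homogeneous dyadic block $\Delta_k$, $k\in\mathbb Z$, has a nonnegative symbol supported in $2^{k-1}\le|\xi|\le2^{k+1}$. We write $f_k=\Delta_kf$, $f_{<k}=\sum_{j<k}f_j$ and $f_{\sim k}=\widetilde\Delta_kf=\sum_{|j-k|\le2}f_j$. The data $u_0,u_1,u_2$ and the weights $g_k$ below are exceptions to this convention. Implicit constants depend only on $\tau,\beta,\kappa$ and the regularity indices. Constants called $C_0$ may also depend on the data, but not on time.

\section{Preliminaries}\label{sec:prel}

\subsection{Data and solutions}
We consider data with $\nabla u_0,u_1,u_2\in L^2+L^6$ and put
\[
\|\bU_0\|_{\X^\sigma}=\|\nabla u_0\|_{\dot B^{1/2}_{2,\infty}}+\sup_{k<0}2^{k/2}\|\Delta_k(u_1,u_2)\|_2+\sup_{k\ge0}2^{(\sigma-1)k}\|\Delta_k(\nabla u_1,u_2)\|_2 .
\]
This quantity increases with $\sigma$, so for the existence theory it is enough to take $1<\sigma\le21/20$. We write
\[
\eta=(\sigma-1)/5\le 1/100,\qquad \eps=\|\bU_0\|_{\X^\sigma}.
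\]
A \emph{solution} is a distributional solution of \eqref{JMGT} such that $(u,\p u,u_{tt})$ is continuous in time with values in $L^2_{\rm loc}$, and $(\p u,u_{tt})$ is bounded in $L^2+L^6$ on compact time intervals. Let
\[
\bV=(u_t+\tau u_{tt},\nabla(u+\tau u_t),\nabla u_t),\qquad \bR=(\p u,\p u_t).
\]
The components of $\bR$ are linear combinations of those of $(\bV,u_{tt})$, and conversely. For $k\geq0$ we have $\|\bR_k\|_2\approx\|\bV_k\|_2$.

By \cite[Proposition 3.1]{PS}, solutions of $Pu=0$ satisfy $|\widehat\bV(t,\xi)|\lesssim e^{-c_1t|\xi|^2/(1+|\xi|^2)}|\widehat\bV(0,\xi)|$ for some $c_1>0$. Hence, for some $0<c_0\le1/(2\tau)$,
\begin{equation}\label{PS}
\|\bV_k(t)\|_2\lesssim e^{-\lambda_kt}\|\bV_k(0)\|_2,\qquad\lambda_k=c_0\min(4^k,1).
\end{equation}
If $Pu=F$, then Duhamel's formula for $\bV$ has the source $(F,0,0)$, and
\begin{equation}\label{weq}
(\tau\p_t+1)u_{tt}=\Delta(u+\beta u_t)+F.
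\end{equation}

We call the data \emph{regular} if $\bR(0)\in B^{5/2}_{2,1}$. This norm is equivalent to the one assumed small in \cite{SH}. Since $\p_tQ$ is quadratic in $\bR$ and $B^{5/2}_{2,1}$ is an algebra, Picard iteration based on \eqref{PS} and \eqref{weq} gives a unique \emph{regular solution} on a maximal interval $[0,T^*)$. It satisfies $\bR\in C B^{5/2}_{2,1}\cap\widetilde L^\infty B^{5/2}_{2,1}$ on compact subintervals, and $\|\bR(t)\|_{B^{5/2}_{2,1}}$ is unbounded if $T^*<\infty$. It depends holomorphically on the data. By \eqref{tame}, it is smooth if $\bR(0)\in H^\infty$.

\subsection{The non-propagating part}
Define
\[
\K f(t)=f(t)-\frac1\beta\int_0^te^{-(t-s)/\beta}f(s)\,ds,\qquad\text{so that}\quad(\beta\p_t+1)\K f=\beta f_t .
\]
Integrating \eqref{JMGT} in time gives
\begin{equation}\label{ell}
-\beta\Delta u=\K(Q-\tau u_{tt}-u_t)+e^{-t/\beta}m^\circ,\qquad m^\circ=\tau u_2+u_1-\beta\Delta u_0-Q|_{t=0}.
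\end{equation}
Let $\Pi=\sum_{k\ge0}\Delta_k$. Let $\mathcal A^s$ be the space of functions on $\R_+\times\R^3$ with spectrum in $|\xi|\ge1/2$ and finite norm $\sum_{l=0}^3\|e^{t/(2\beta)}\p_t^la\|_{L^\infty\dot B^s_{2,\infty}}$.

\begin{lemma}\label{lem:a}
If $\eps$ is small, the equation
\begin{equation}\label{aeq}
-\beta\Delta a=\Pi\big(\K(\nabla a\cdot\nabla a)+e^{-t/\beta}m^\circ\big)
\end{equation}
has a unique solution in a fixed small ball of $\mathcal A^{3/2}$, and $\|a\|_{\mathcal A^{3/2}}\lesssim\eps$. If the data are regular, then $a\in\mathcal A^{12/5}$.
\end{lemma}

\begin{proof}
By \eqref{prod}, $\|\Pi m^\circ\|_{\dot B^{-1/2}_{2,\infty}}\lesssim\eps$. Since $\p_t\K f=f_t-\beta^{-1}\K f$, the operator $\K$ is bounded on $\mathcal A^s$. By \eqref{prod} again, the map $(a,a')\mapsto\Delta^{-1}\Pi\K(\nabla a\cdot\nabla a')$ is bounded from $\mathcal A^{3/2}\times\mathcal A^s$ to $\mathcal A^s$ for $s=3/2$ and $s=12/5$. The first case gives a contraction. For regular data we have $m^\circ\in B^{3/2}_{2,1}$, and the second case shows that the iterates stay bounded in $\mathcal A^{12/5}$.
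\end{proof}

The function $a$ depends only on the data, and $a_j=0$ for $j\le-2$. From $\sup_t|f|\le|f(0)|+\int|f_t|\,dt$, Bernstein's inequality and interpolation, we obtain
\begin{equation}\label{abound}
\|\p_t^la_j\|_{L^p_xL^\infty_t}+\|\p_t^la_j\|_{L^2L^p}\lesssim\eps\,2^{-3j/p},\qquad l\le2,\quad 2\le p\le\infty.
\end{equation}
Each space derivative costs a factor $2^j$. By \eqref{ell} and \eqref{aeq}, the remainder $\psi=u-a$ satisfies
\begin{equation}\label{psi}
P\psi=\p_tG,\qquad-\beta\Delta\psi_k=\K\Delta_k(G-\tau\psi_{tt}-\psi_t)\quad(k\ge1),
\end{equation}
with
\[
G=Q(2a+\psi,\psi)+G^\circ,\qquad G^\circ=\kappa a_t^2+(1-\Pi)(\nabla a\cdot\nabla a)-\tau a_{tt}-a_t.
\]

\subsection{Weights and norms}
For $k\ge0$ let $g_k=\exp(a_{<k-3}/\beta)$. By \eqref{abound},
\[
|a_{<k-3}(t,x)-a_{<k-3}(t,y)|\lesssim\eps\sum_{j\le k}\min(1,2^j|x-y|)\lesssim\eps\log(1+2^k|x-y|).
\]
So, for small $\eps$,
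\begin{equation}\label{weights}
\begin{gathered}
|g_k|\le2^{\eta|k-j|}|g_j|,\qquad|g_k|^{\pm1}\le2^{\eta k},\\
|g_k(t,x)-g_k(t,y)|\lesssim\eps\,2^k|x-y|\,|g_k(t,y)|.
\end{gathered}
\end{equation}
On $[0,T]\times\R^3$, with $0<T\le\infty$, we define
\begin{align*}
\|f\|_Z&=\|f\|_{L^\infty L^2}+\|f\|_{L^2L^2}+\sup_{x_0,\ 0<r\le1}r^{\eta-1/2}\|f\|_{L^2([0,T]\times B(x_0,r))},\\
\|h\|_\M&=\sup\{\|hf\|_{L^2L^2}:\|f\|_Z\le1\},\\
\|f\|_{S_k}&=\|f\|_Z+2^{-k/4}\|f\|_{L^4_xL^2_t}+2^{-(1+\eta)k}\|f\|_{L^2L^\infty},\\
\|f\|_{E_k}&=\|f\|_{L^\infty L^2}+\|f\|_{L^2L^2}+2^{-(1/2+\eta)k}\|f\|_{L^2L^4}+2^{-(1+\eta)k}\|f\|_\M,\\
\|F\|_{N_k}&=\inf\{\|F'\|_{L^2L^2}+2^{k/4}\|F''\|_{L^{4/3}_xL^2_t}:F=F'+F''\}.
\end{align*}
The norms $S_k$ and $N_k$ serve for the first equation in \eqref{psi}, and $E_k$ for the second. Note that $\|h\|_\M\le\min(\|h\|_{L^2L^\infty},\|h\|_{L^\infty L^\infty})$.

All these norms are monotone in $|f|$ and invariant under translations in $x$. Therefore, if $\mathcal T$ is a convolution in $x$ with kernel $O(2^{3k}(1+2^k|x|)^{-10})$, then \eqref{weights} gives, in each of them,
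\begin{equation}\label{conv}
\|g_k\mathcal Tf\|\lesssim\|g_kf\|,\qquad\|g_k\mathcal Tf-\mathcal T(g_kf)\|\lesssim\eps\|g_kf\|.
\end{equation}
In particular $\|g_k\nabla f_k\|\approx2^k\|g_kf_k\|$. Our main norm is $\|\psi\|_{Y_T}=\sup_{k\in\mathbb Z}[\psi]_k$, where
\begin{align*}
[\psi]_k&=2^{k/2}\big(\|(\p\psi_k,\p_t^2\psi_k)\|_{L^\infty L^2}+2^k\|\p\psi_k\|_{L^2L^2}+\|\p_t^2\psi_k\|_{L^2L^2}\big),&&k<0,\\
[\psi]_k&=2^{4\eta k}\|g_k\,\p\p_t\psi_k\|_{S_k}+2^{(1+3\eta)k}\|\p\psi_k\|_{E_k},&&k\ge0.
\end{align*}

\begin{lemma}\label{lem:norms}
The operator $\K$ is bounded on $E_k$. If $k\ge0$ and $f$ has spectrum in $|\xi|\le2^{k+4}$, then
\begin{gather}
\|f\|_\M\lesssim2^{(1+\eta)k}\|f\|_{L^2_xL^\infty_t},\label{M}\\
\|f\|_{E_k}\lesssim\|f\|_{S_k}\lesssim\|f\|_{L^\infty L^2}+2^{k/2}\|f\|_{L^2L^2},\label{SE}\\
\|f\|_{E_k}\lesssim\|f\|_{L^2_xL^\infty_t}+2^{(1/4-\eta)k}\|f\|_{L^2L^2}.\label{E}
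\end{gather}
\end{lemma}

\begin{proof}
Forward translations in time do not increase the $E_k$ norm, which gives the first claim.

Let $f^*=\sup_t|f|$. We have $f^*\le|H|*f^*$ for a Schwartz kernel $H$ at scale $2^{-k}$. Tiling $\R^3$ by cubes $\Gamma$ of side $2^{-k}$, we get $\sum_\Gamma\sup_\Gamma(f^*)^2\lesssim2^{3k}\|f^*\|_2^2$. Also $\|h\|^2_{L^2([0,T]\times\Gamma)}\le2^{-(1-2\eta)k}\|h\|_Z^2$. Multiplying these bounds proves \eqref{M}.

The other two estimates follow from \eqref{M} and from H\"older's and Bernstein's inequalities. Here we use $\|f\|_{L^4_xL^2_t}\le\|f\|_{L^2L^4}$ and $\|f\|_{L^2(B(x_0,r))}\lesssim r^{1/2}\|f\|_3$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:global}
Let $1<\sigma\le21/20$ and $\sigma'=1+\frac35(\sigma-1)$. There are $\delta,\delta_1>0$ such that, if $\|\bU_0\|_{\X^\sigma}\le\delta$, then \eqref{JMGT} has a global solution with
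\begin{equation}\label{bound}
\sup_{t\ge0}\|\bU(t)\|_{\X^{\sigma'}}+\|u-a\|_{Y_\infty}\lesssim\|\bU_0\|_{\X^\sigma}.
\end{equation}
It is the only solution with $\|u-a\|_{Y_\infty}\le\delta_1$. For two such data,
\begin{equation}\label{lip}
\sup_{t\ge0}\|\bU(t)-\bU'(t)\|_{\X^{\sigma'}}\lesssim\|\bU_0-\bU_0'\|_{\X^\sigma}.
\end{equation}
If the data are regular, then $u$ is the regular solution and $T^*=\infty$.
\end{theorem}

\begin{theorem}\label{thm:decay}
Let the data in Theorem~\ref{thm:global} be regular, with $\|\bR(0)\|_{B^{5/2}_{2,1}}$ of any size. Then
\begin{equation}\label{regbound}
\bR\in\widetilde L^\infty(\R_+;B^{5/2}_{2,1}),\qquad(\nabla\bR,u_{tt})\in\widetilde L^2(\R_+;B^{3/2}_{2,1}).
\end{equation}
If moreover $\bV(0)\in\dot B^{-\varrho}_{2,\infty}$ for some $0<\varrho\le3/2$, again with a norm of any size, then
\[
\|\bR(t)\|_2\le C_0(1+t)^{-\varrho/2},\qquad\|\bR(t)\|_{\dot B^\ell_{2,1}}\le C_0(1+t)^{-(\varrho+\ell)/2}\quad(0<\ell\le5/2).
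\]
\end{theorem}

\begin{theorem}\label{thm:blow}
Let $T,\delta>0$. In each of the following cases there are real data $u_0,u_1\in C_c^\infty(\R^3)$, $u_2=0$, with the stated bound, for which $T^*\le T$ and $\sup_{t<T^*}\|\p u(t)\|_\infty=\infty$.
\begin{enumerate}
\item[(i)] For any given $q>1$: $u_0=0$ and $\|u_1\|_{B^1_{2,q}}\le\delta$.
\item[(ii)] For any given $s<3/2$ and $N\in\mathbb N$: $\|u_0\|_{B^s_{2,1}}+\|u_1\|_{H^N}\le\delta$.
\end{enumerate}
\end{theorem}

We say that a normed space of data has the \emph{small data property} if all $C_c^\infty$ data of sufficiently small norm generate global smooth solutions.

\begin{corollary}
The space $H^s\times H^\sigma\times H^{\sigma-1}$ has the small data property if and only if $s\ge3/2$ and $\sigma>1$. The space $B^s_{2,1}\times B^s_{2,1}\times B^{s-1}_{2,1}$ has it if and only if $s\ge3/2$.
\end{corollary}

\begin{proof}
In the stated ranges, these norms control the $\X^{\tilde\sigma}$ norm for some $\tilde\sigma\in(1,21/20]$, and Theorem~\ref{thm:global} applies. If $\sigma\le1$, use Theorem~\ref{thm:blow}(i) with $q=2$. If $s<3/2$, use Theorem~\ref{thm:blow}(ii).
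\end{proof}

\subsection{Discussion of the main results}
\begin{enumerate}
\item[1.] The hypotheses of \cite{RS,SH,CT} force $\nabla u_0$ and $u_1$ to be small in $L^\infty$. In Theorem~\ref{thm:global} both may be unbounded, and so may $u_0$. For example, $u_0$ can be a small multiple of $\log|x|$ near the origin.

\item[2.] The norms in \eqref{regbound} are the energy and dissipation norms of \cite{SH}. For $\varrho=3/2$, Theorem~\ref{thm:decay} gives the decay rates of \cite{SH} without the two smallness conditions imposed there. It also gives the rate $(1+t)^{-2}$ in $\dot B^{5/2}_{2,1}$. That rate was expected in \cite[Section~6]{SH}, where $(1+t)^{-3/2}$ was proved.

\item[3.] For rough data, uniqueness is proved in a ball of $Y_\infty$, and we do not claim that $\sigma'$ can be taken equal to $\sigma$. For regular data, uniqueness holds among all regular solutions and no regularity is lost. The Besov endpoint $u_1\in B^1_{2,1}$ is not decided here.
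\end{enumerate}

\section{A priori estimates}\label{sec:apriori}

The next proposition yields both the global bound and uniqueness. Its constants do not depend on $T$.

\begin{proposition}\label{prop:main}
Let $\eps$ be small, let $\psi,\phi$ have finite $Y_T$ norms, and let $\theta\in\{0,1\}$. Suppose that \eqref{psi} holds with $G=Q(2a+\phi,\psi)+\theta G^\circ$. Then
\[
\|\psi\|_{Y_T}\lesssim\|(\psi,\psi_t,\psi_{tt})(0)\|_{\X^\sigma}+\theta\eps+(\eps+\|\phi\|_{Y_T})\|\psi\|_{Y_T}.
\]
\end{proposition}

\subsection{Frequency-localized estimates}
We put
\[
F=\p_tG,\qquad F^{(k)}=F_k-2\nabla a_{<k-3}\cdot\nabla\p_t\psi_k,\qquad d=\|(\psi,\psi_t,\psi_{tt})(0)\|_{\X^\sigma}.
\]

\begin{lemma}\label{lem:high}
There is $k_0\ge10$, depending only on $\tau,\beta,\kappa,\sigma$, such that for small $\eps$ and $k\ge k_0$,
\[
[\psi]_k\lesssim d+2^{4\eta k}\|g_kF^{(k)}\|_{N_k}+2^{3\eta k}\|G_k\|_{E_k}.
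\]
\end{lemma}

\begin{proof}
Let $z=\psi_k+\beta\p_t\psi_k$, $b=a_{<k-3}/\beta$ and $g=g_k=e^b$. Consider the finite quantities
\[
\mathsf A=\|gz_t\|_{S_k}+2^k\|gz\|_{S_k},\qquad\mathsf B=2^{2k}\|\psi_k\|_{E_k}.
\]
By \eqref{weights} and \eqref{SE}, $2^k\|g\psi_k\|_{S_k}\lesssim2^{(\eta-1/2)k}\mathsf B$. Since $\beta\p_t\psi_k=z-\psi_k$, it follows that
\begin{equation}\label{back}
\|g\p_t^2\psi_k\|_{S_k}+2^k\|g\p_t\psi_k\|_{S_k}\lesssim\mathsf A+2^{-k/5}\mathsf B.
\end{equation}

Let $L=c^{-2}(\p_t+\gamma)^2-\Delta$. A direct computation gives
\[
Lz=P\psi_k+\frac\nu\beta\p_t\psi_k+\frac{\gamma^2}{c^2}z,\qquad P\psi_k=F^{(k)}+2\nabla b\cdot\nabla z-2\nabla b\cdot\nabla\psi_k.
\]
When we conjugate by $g$, the term $2\nabla b\cdot\nabla z$ cancels:
\[
L(gz)=g\big(F^{(k)}+I_1+I_2+I_3+I_4\big),
\]
where
\begin{align*}
I_1&=\tfrac\nu\beta\p_t\psi_k+c^{-2}\big((\gamma+b_t)^2+b_{tt}\big)z,& I_2&=-2\nabla b\cdot\nabla\psi_k,\\
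I_3&=-(\Delta b+\nabla b\cdot\nabla b)z,& I_4&=2c^{-2}b_tz_t.
\end{align*}
By \eqref{abound} and \eqref{M},
\[
|b_t|+|b_{tt}|\lesssim\eps k,\quad\|b_t\|_\M\lesssim\eps,\quad\|\nabla b\|_{L^4_xL^\infty_t}\lesssim\eps2^{k/4},\quad\|\nabla^2b\|_{L^2_xL^\infty_t}\lesssim\eps2^{k/2}.
\]
Consequently,
\begin{align*}
\|gI_1\|_{L^2L^2}&\lesssim k^22^{-k}\mathsf A+2^{-k/5}\mathsf B,\\
\|gI_2\|_{L^2L^2}&\lesssim2^{\eta k}2^{k/4}\|\nabla\psi_k\|_{L^2L^4}\lesssim2^{(2\eta-1/4)k}\mathsf B\le 2^{-k/5}\mathsf B,\\
2^{k/4}\|gI_3\|_{L^{4/3}_xL^2_t}&\lesssim\eps2^{3k/4}\|gz\|_{L^4_xL^2_t}\lesssim\eps\mathsf A,\\
\|gI_4\|_{L^2L^2}&\lesssim\|b_t\|_\M\|gz_t\|_Z\lesssim\eps\mathsf A.
\end{align*}

Now set $y=\widetilde\Delta_k(gz)$. Since $\widetilde\Delta_kz=z$, estimate \eqref{conv} and the bound on $|b_t|$ give
\[
\|y_t-gz_t\|_{S_k}+2^k\|y-gz\|_{S_k}\lesssim\eps\mathsf A.
\]
Moreover $\|y_t(0)\|_2+2^k\|y(0)\|_2\lesssim2^{\eta k}2^{-5\eta k}d$. Lemma~\ref{lem:wave}, applied to $y$, yields
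\[
\mathsf A\lesssim2^{-4\eta k}d+\|gF^{(k)}\|_{N_k}+(\eps+k^22^{-k})\mathsf A+2^{-k/5}\mathsf B.
\]
On the other hand, the second equation in \eqref{psi}, together with Lemma~\ref{lem:norms}, \eqref{weights} and \eqref{back}, gives
\[
2^{-\eta k}\mathsf B\lesssim2^{-\eta k}\|G_k\|_{E_k}+\mathsf A+2^{-k/5}\mathsf B.
\]
For small $\eps$ and large $k$, the last two inequalities imply
\[
\mathsf A+2^{-\eta k}\mathsf B\lesssim2^{-4\eta k}d+\|gF^{(k)}\|_{N_k}+2^{-\eta k}\|G_k\|_{E_k}.
\]
By \eqref{back}, $[\psi]_k\lesssim2^{4\eta k}(\mathsf A+2^{-\eta k}\mathsf B)$, and the lemma follows.
\end{proof}

From now on $k_0$ is fixed.

\begin{lemma}\label{lem:low}
For $k<k_0$ we have $[\psi]_k\lesssim d+2^{-k/2}\|F_k\|_{L^2L^2}$.
\end{lemma}

\begin{proof}
Form the vector $\bV$ from $\psi$. Since $\lambda_k\approx4^k$, estimate \eqref{PS} and Young's inequality in time give
\[
\|\bV_k\|_{L^\infty L^2}+2^k\|\bV_k\|_{L^2L^2}\lesssim\|\bV_k(0)\|_2+2^{-k}\|F_k\|_{L^2L^2}.
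\]
By \eqref{weq},
\[
\|\p_t^2\psi_k\|_{L^\infty L^2\cap L^2L^2}\lesssim\|\p_t^2\psi_k(0)\|_2+2^k\|\bV_k\|_{L^2L^2}+\|F_k\|_{L^2L^2}.
\]
This proves the claim for $k<0$. For $0\le k<k_0$ we use \eqref{weights} and \eqref{SE} as well.
\end{proof}

\begin{lemma}\label{lem:nonlin}
Let $\|\psi\|_{Y_T}=1$, $\eps'=\eps+\|\phi\|_{Y_T}$ and $G=Q(2a+\phi,\psi)$. Then
\[
2^{-k/2}\|F_k\|_{L^2L^2}\lesssim\eps'\quad(k<k_0),\qquad 2^{4\eta k}\|g_kF^{(k)}\|_{N_k}+2^{3\eta k}\|G_k\|_{E_k}\lesssim\eps'\quad(k\ge k_0).
\]
\end{lemma}

\begin{proof}
The definition of $Y_T$, \eqref{weights} and Bernstein's inequality show that $\p\psi_{<0}$ and $\p\p_t\psi_{<0}$ are bounded in $L^\infty L^\infty$. For $j\ge0$ they give
\begin{equation}\label{list}
\begin{gathered}
\|\p\psi_j\|_{L^\infty L^2\cap L^2L^2}\lesssim2^{-(1+3\eta)j},\qquad\|\p\psi_j\|_{L^2L^4}\lesssim2^{-(1/2+2\eta)j},\\
\|\p\psi_j\|_{L^\infty L^\infty}\lesssim2^{(1/2-3\eta)j},\qquad\|\p\psi_j\|_{L^2L^\infty}\lesssim2^{(1/4-2\eta)j},\\
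\|\p\psi_j\|_\M\lesssim2^{-2\eta j},\qquad\|\p\p_t\psi_j\|_{S_j}\lesssim2^{-3\eta j}.
\end{gathered}
\end{equation}
Let
\[
\|h\|_{\mathcal H}=\|h\|_{L^\infty\dot B^{1/2}_{2,\infty}}+\sup_{j\ge0}2^{j/2}\big(\|h_j\|_{L^2_xL^\infty_t}+\|h_j\|_{L^2L^2}\big).
\]
By \eqref{abound}, $\|\p a\|_{\mathcal H}+\|\p a_t\|_{\mathcal H}\lesssim\eps$. The inequality
\[
\|f\|^2_{L^2_xL^\infty_t}\le\|f(0)\|_2^2+2\|f\|_{L^2L^2}\|f_t\|_{L^2L^2}
\]
and \eqref{list} for $\phi$ give $\|\p\phi\|_{\mathcal H}\lesssim\|\phi\|_{Y_T}$. For $j\ge0$, \eqref{list} also gives
\begin{equation}\label{rest}
\begin{aligned}
\|h_j\,\p\psi_{\le j+5}\|_{L^2_xL^\infty_t}&\lesssim2^{-3\eta j}\|h\|_{\mathcal H},\\
\|h_j\,\p\psi_{\le j+5}\|_{L^2L^2}&\lesssim2^{-(1/4+2\eta)j}\|h\|_{\mathcal H}.
\end{aligned}
\end{equation}

\emph{Step 1. Low frequencies.}
Up to a factor $\eps'$, $F$ is a sum of products $hf$ with $\|h\|_{L^\infty\dot B^{1/2}_{2,\infty}}\lesssim1$ and $\|f_j\|_{L^2L^2}\lesssim\max(2^{-j/2},1)$. Apply \eqref{prod} to $f_{<0}$ with $s=1/2$, and to $f-f_{<0}$ with $s=0$. This gives $\|F_k\|_{L^2L^2}\lesssim\eps'(2^{k/2}+2^k)$, which is the first claim.

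In the remaining steps $k\ge k_0$, and we split all products by \eqref{bony}.

\emph{Step 2. The estimate of $G_k$.}
We have $G=h\cdot\p\psi$ with $\|h\|_{\mathcal H}\lesssim\eps'$. The first term in \eqref{bony} is bounded in $E_k$ by
\[
\|h_{<k-3}\|_{L^\infty L^\infty}\|\p\psi_{\sim k}\|_{E_k}\lesssim\eps'2^k2^{-(1+3\eta)k}.
\]
The sum in \eqref{bony} is $O(\eps'2^{-3\eta k})$ in $E_k$, by \eqref{E} and \eqref{rest}.

It remains to estimate $F^{(k)}$. We write
\begin{equation}\label{F}
F=2\nabla a\cdot\nabla\psi_t+2Q(a_t,\psi)+\big[2\kappa a_t\psi_{tt}+Q(\phi,\psi_t)+Q(\psi,\phi_t)\big].
\end{equation}

\emph{Step 3. The bracket in \eqref{F}.}
Up to a factor $\eps'$, it is a sum of products $hf$, where $h$ is a component of $a_t$, $\p\phi$ or $\p\psi$. In each product $h_{<0}$ and $f_{<0}$ are bounded, and for $j\ge0$,
\[
\|h_j\|_\M\lesssim2^{-2\eta j},\qquad\|h_j\|_{L^\infty L^2\cap L^2L^2}\lesssim2^{-(1+3\eta)j},\qquad\|g_jf_j\|_{S_j}\lesssim2^{-4\eta j}.
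\]
For $h=a_t$ this follows from \eqref{abound} and \eqref{M}. By \eqref{conv},
\[
\|g_k\Delta_k(h_{<k-3}f_{\sim k})\|_{L^2L^2}\lesssim\|h_{<k-3}\|_\M\|g_kf_{\sim k}\|_Z\lesssim2^{-4\eta k}.
\]
For $i\ge0$ we have $\|f_i\|_{L^2L^\infty}\lesssim2^{(1-2\eta)i}$. Hence $\|h_jf_{\le j+5}\|_{L^2L^2}\lesssim2^{-5\eta j}$. Summing over $j\ge k-3$ and using $|g_k|\le2^{\eta k}$, we again get $O(2^{-4\eta k})$.

\emph{Step 4. The term $Q(a_t,\psi)$.}
We have $\|(\p a_t)_{<k-3}\|_{L^\infty L^4}\|\p\psi_{\sim k}\|_{L^2L^4}\lesssim\eps2^{-k/4}$. Together with \eqref{rest}, this gives
\[
\|g_k\Delta_kQ(a_t,\psi)\|_{L^2L^2}\lesssim\eps2^{(\eta-1/4)k}\le\eps2^{-4\eta k}.
\]

\emph{Step 5. The first-order term.}
Let $h=\nabla a$ and $f=\nabla\psi_t$. What is left of $F^{(k)}$ is twice
\[
[\Delta_k,h_{<k-3}]\cdot f_{\sim k}+\sum_{j\ge k-3}\Delta_k(h_j\cdot f_{\le j+5}).
\]
If $H$ is the kernel of $\Delta_k$, the commutator equals
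\[
\int H(y)\big(h_{<k-3}(x-y)-h_{<k-3}(x)\big)\cdot f_{\sim k}(x-y)\,dy.
\]
The difference in parentheses is $O(\eps2^{k/2}|y|)$ in $L^2_xL^\infty_t$. By \eqref{weights}, $g_k$ times the commutator is therefore bounded in $L^{4/3}_xL^2_t$ by
\[
C\eps2^{-k/2}\|g_kf_{\sim k}\|_{L^4_xL^2_t}\lesssim\eps2^{-(1/4+4\eta)k}.
\]
In the sum, the blocks $f_i$ with $i\ge0$ contribute, in the same weighted norm, at most
\[
C\eps\sum_{j\ge k-3}\ \sum_{i=0}^{j+5}2^{-j/2}\,2^{\eta|i-k|}\,2^{(1/4-4\eta)i}\lesssim\eps2^{-(1/4+4\eta)k}.
\]
Finally, $f_{<0}$ contributes $O(\eps2^{(\eta-1/2)k})$ in $L^2L^2$. All three contributions are $O(\eps2^{-4\eta k})$ in $N_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemmas~\ref{lem:high}--\ref{lem:nonlin}, only $G^\circ$ remains to be estimated. Since $H^{5/4}\cdot H^{5/4}\subset H^1$, Lemma~\ref{lem:a} gives $\|(G^\circ,\p_tG^\circ)(t)\|_{H^1}\lesssim\eps e^{-t/(2\beta)}$. So, for $k\ge k_0$,
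\[
\|g_k\p_tG^\circ_k\|_{L^2L^2}+\|G^\circ_k\|_{E_k}\lesssim\eps2^{-k/2}.
\]
The quadratic terms in $\p_tG^\circ$ are $O(\eps^2)$ in $L^2L^1$, and the linear terms have no blocks with $k\le-2$. Hence $\|\p_tG^\circ_k\|_{L^2L^2}\lesssim\eps2^{k/2}$ for $k<k_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
We use the following continuation result, which is proved in Section~\ref{sec:reg}.

\begin{proposition}\label{prop:reg}
Let $u$ be a regular solution with $\|u-a\|_{Y_T}\lesssim\eps$ for all $T<T^*$. If $\eps$ is small, independently of $\|\bR(0)\|_{B^{5/2}_{2,1}}$, then $T^*=\infty$ and \eqref{regbound} holds. Moreover $\bR\in L^2(\R_+;\dot B^{3/2}_{2,1})$.
\end{proposition}

\emph{Step 1. Regular data.}
Let the data be regular, possibly complex, with $\eps\le5\delta$. Put $\psi=u-a$. Since $a\in\mathcal A^{12/5}$, estimates \eqref{SE} and \eqref{E} show that $[\psi]_k\to0$ as $|k|\to\infty$, uniformly for $T$ in compact subsets of $[0,T^*)$. Each $[\psi]_k$ is continuous in $T$: the $L^\infty L^2$ parts are suprema of continuous functions, and in the other parts a time interval $J$ contributes $O(|J|^{1/2})$. Thus $\|\psi\|_{Y_T}$ is finite and continuous in $T$.

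As $T\to0$, only the $L^\infty L^2$ parts remain. The limit is therefore $O(\eps+M)$, where $M=\|\p\psi(0)\|_{\dot B^{1+3\eta}_{2,\infty}}<\infty$. Evaluate the second equation of \eqref{psi} at $t=0$, and use \eqref{prod} with $s=1+3\eta$. This gives $M\lesssim\eps+\eps M$, so $M\lesssim\eps$.

Proposition~\ref{prop:main} with $\phi=\psi$ reads $\|\psi\|_{Y_T}\lesssim\eps+\eps\|\psi\|_{Y_T}+\|\psi\|_{Y_T}^2$. If $\delta$ is small, continuity gives $\|\psi\|_{Y_T}\lesssim\eps$ for all $T<T^*$. By Proposition~\ref{prop:reg}, $T^*=\infty$. Estimate \eqref{bound} follows from \eqref{list} and Lemma~\ref{lem:a}, because $\sigma'=1+3\eta$.

\emph{Step 2. Lipschitz dependence.}
Let $\bU_0,\bU_0'$ be regular, with norms at most $\delta$ and distance $\mu\in(0,2\delta]$ in $\X^\sigma$. For $|\zeta|<4\delta/\mu$, Step~1 applies to $\bU_0+\zeta(\bU_0'-\bU_0)$. At any fixed time, the solution is holomorphic in $\zeta$ and is $O(\delta)$ in $\X^{\sigma'}$. Cauchy's inequality, applied to each dyadic block, shows that its $\zeta$-derivative is $O(\mu)$ on $[0,1]$. This is \eqref{lip} for regular data.

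\emph{Step 3. Rough data.}
The truncations $\sum_{|k|\le n}\Delta_k\bU_0$ are regular, and truncation does not increase the $\X^\sigma$ norm. Let $u^n,a^n$ be the corresponding functions. By \eqref{bound}, $(\p u^n,u^n_{tt})$ is bounded in $L^\infty(H^\eta+W^{1,6})$. By the equation, its time derivative is bounded in $L^\infty H^{-2}_{\rm loc}$. The sequence $a^n$ is bounded in $\mathcal A^{3/2}$.

By the Arzel\`a--Ascoli theorem, a subsequence of $(\p u^n,u^n_{tt},a^n,\nabla a^n)$ converges in $L^2_{\rm loc}$, locally uniformly in time. This suffices to pass to the limit in the quadratic terms. Hence $u=u_0+\int_0^t\lim u^n_t\,ds$ solves \eqref{JMGT}. The limit of $a^n$ solves \eqref{aeq}, so it equals $a$ by Lemma~\ref{lem:a}. The dyadic blocks and the weights converge locally uniformly. Therefore \eqref{bound} and \eqref{lip} pass to the limit by Fatou's lemma.

\emph{Step 4. Uniqueness.}
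Let $a+\psi$ and $a+\psi'$ be solutions with the same data. Then $\psi-\psi'$ has zero data and solves \eqref{psi} with $G=Q(2a+\psi+\psi',\psi-\psi')$. If $\psi$ and $\psi'$ have $Y_\infty$ norms at most $\delta_1$, Proposition~\ref{prop:main} gives
\[
\|\psi-\psi'\|_{Y_\infty}\lesssim(\delta+\delta_1)\|\psi-\psi'\|_{Y_\infty}.
\]
We choose $\delta_1$ small, and then $\delta$ small compared with $\delta_1$. \qed

\section{Regular solutions and decay estimates}\label{sec:reg}

\subsection{A linear estimate}

\begin{lemma}
Let $u$ be a regular solution and $J=[t_0,t]\subset[0,T^*)$. Put
\[
n_k=\|\Delta_k(Q,\p_tQ)\|_{L^2(J;L^2)},\qquad\widetilde w(t)=u_{tt}(t)-e^{-(t-t_0)/\tau}u_{tt}(t_0).
\]
Then, for all $k\in\mathbb Z$,
\begin{gather}
\|\Delta_k(\bV,\widetilde w)(t)\|_2\lesssim e^{-\lambda_k(t-t_0)}\|\bV_k(t_0)\|_2+n_k,\label{L1}\\
\|\bR_k(t)\|_2+\lambda_k^{1/2}\|\bR_k\|_{L^2(J;L^2)}+\|\Delta_k\p u_t\|_{L^2(J;L^2)}\lesssim\|\bR_k(t_0)\|_2+n_k,\label{L2}\\
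\|\Delta_k\nabla^2u(t)\|_2\lesssim\|\Delta_k(\bR,\nabla^2u)(t_0)\|_2+n_k.\label{L3}
\end{gather}
\end{lemma}

\begin{proof}
We first show that $\bV_k$ satisfies \eqref{L1}, and that $\lambda_k^{1/2}\|\bV_k\|_{L^2(J;L^2)}\lesssim\|\bV_k(t_0)\|_2+n_k$. If $k\ge0$ or $|J|\le1$, both bounds follow from \eqref{PS} and Duhamel's formula.

Otherwise $\|Q_k\|_{L^\infty(J;L^2)}\lesssim n_k$. The triple $(u,u_t,u_{tt}-Q/\tau)$ solves the first-order form of the linear equation with source $(0,Q/\tau,-Q/\tau^2)$. Its associated vector is $\bV-(Q,0,0)$, and the vector associated with the source is $(0,\nabla Q,\nabla Q/\tau)$. As $2^k\approx\lambda_k^{1/2}$, Duhamel's formula and Young's inequality give both bounds again.

Equation \eqref{weq} now gives the bounds on $u_{tt}$ and $\widetilde w$ for $k<0$. For $k\ge0$ they follow from $\|\bR_k\|_2\approx\|\bV_k\|_2$. This proves \eqref{L1} and \eqref{L2}. Finally, \eqref{L3} follows from \eqref{L2} and the identity
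\[
(\p_t+\beta^{-1})(\beta\Delta u-\tau u_{tt})=\nu u_{tt}-\p_tQ.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reg}}
We work on $[0,T]$ with $T<T^*$. By hypothesis, $\|\p u\|_{L^\infty\dot B^{1/2}_{2,\infty}}\lesssim\eps$, and $\|\bR_k\|_{L^2L^2}\lesssim\eps$ for $k\ge0$.

\emph{Step 1. Low frequencies.}
Let
\[
D_-=\sup_{k<0}\big(2^k\|\bR_k\|_{L^2L^2}+\|\Delta_k\p u_t\|_{L^2L^2}\big)<\infty.
\]
Use \eqref{prod} with $s=1$ for the factor $(\p u)_{<0}$, and with $s=0$ for the factors $\Pi\p u$ and $\p u_t$. This gives $n_k\lesssim\eps(D_-+1)$ for $k<0$. By \eqref{L2}, $D_-\le C_0$. Hence
\begin{equation}\label{lowL2}
\sum_{k<0}2^{3k/2}\|\bR_k\|_{L^2L^2}\le C_0.
\end{equation}

\emph{Step 2. High frequencies.}
By \eqref{list} and $a\in\mathcal A^{12/5}$,
\begin{equation}\label{highL2}
\|\Delta_ku_{tt}\|_{L^2L^\infty}+2^k\|\Delta_ku_t\|_{L^2L^\infty}\le C_02^{(1-2\eta)k},\qquad k\ge0.
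\end{equation}
Let $D_+=\sup_{k\ge0}2^{\eta k}\|\Delta_k\p u\|_{L^2L^\infty}<\infty$. We apply \eqref{bony} to $Q$, with $k\ge10$. In the first term, and in the terms with $j\le k+3$, the low-frequency factor is $O(\eps2^k)$ in $L^\infty L^\infty$. For $j>k+3$ we use Bernstein's inequality from $L^2$. Thus
\[
\|Q_k\|_{L^2L^\infty}\lesssim\eps D_+\Big(2^{(1-\eta)k}+2^{3k/2}\sum_{j>k+3}2^{-(1/2+\eta)j}\Big)\lesssim\eps D_+2^{(1-\eta)k}.
\]
Since $m^\circ\in L^\infty$, identity \eqref{ell} and estimate \eqref{highL2} give $D_+\le C_0+C\eps D_+$. So $D_+\le C_0$. Together with \eqref{lowL2} and \eqref{highL2}, this proves
\[
\Theta:=\|\p u\|_\infty+\|\p u_t\|_{B^{-1}_{\infty,\infty}}\in L^2(0,T^*).
\]

\emph{Step 3. Higher norms.}
Let $\bR'=(\bR,\nabla^2u)$. On $J=[t_0,t]$, estimates \eqref{L2}, \eqref{L3}, \eqref{tame} and \eqref{tame2} give
\[
\|\bR'\|_{\widetilde L^\infty(J;B^{3/2}_{2,1})}+\|\Pi\bR\|_{\widetilde L^2(J;B^{3/2}_{2,1})}\lesssim\|\bR'(t_0)\|_{B^{3/2}_{2,1}}+\|\Theta\|_{L^2(J)}\|\bR'\|_{\widetilde L^\infty(J;B^{3/2}_{2,1})}.
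\]
Here the blocks with $k<0$ are summed in $\ell^2$. Split $[0,T^*)$ into finitely many intervals on which $\|\Theta\|_{L^2}$ is small. The left side is then finite on all of $[0,T^*)$. With \eqref{lowL2}, we get $\bR\in L^2(0,T^*;\dot B^{3/2}_{2,1})\subset L^2(0,T^*;L^\infty)$.

Next, \eqref{L2} and \eqref{tame} give
\begin{multline*}
\|\bR\|_{\widetilde L^\infty(J;B^{5/2}_{2,1})}+\|(\nabla\bR,u_{tt})\|_{\widetilde L^2(J;B^{3/2}_{2,1})}\\
\lesssim\|\bR(t_0)\|_{B^{5/2}_{2,1}}+\|\bR\|_{L^2(J;L^\infty)}\|\bR\|_{\widetilde L^\infty(J;B^{5/2}_{2,1})}.
\end{multline*}
A second splitting shows that this left side is also finite on $[0,T^*)$. Hence $T^*=\infty$, and \eqref{regbound} holds. \qed

\subsection{Proof of Theorem~\ref{thm:decay}}
We already have \eqref{regbound}. To avoid a smallness condition on the negative norm, we propagate it by Gronwall's lemma, as Xin and Xu \cite{XX} did for compressible fluids.

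Take $t_0=0$ in the definition of $\widetilde w$, and let $\mathcal N(t)=\|(\bV,\widetilde w)(t)\|_{\dot B^{-\varrho}_{2,\infty}}$. This function is locally bounded, by \eqref{L1} and the embedding $L^1\cap L^2\subset\dot B^{-\varrho}_{2,\infty}$. The components of $\bR$ are linear combinations of $\bV$, $\widetilde w$ and $e^{-t/\tau}u_2$. By \eqref{neg} and the same embedding,
\[
\|(Q,\p_tQ)\|_{\dot B^{-\varrho}_{2,\infty}}\lesssim\|\bR\|_{\dot B^{3/2}_{2,1}}\mathcal N+C_0e^{-t/\tau}.
\]
Thus \eqref{L1} gives $\mathcal N(t)^2\le C_0+C\int_0^t\|\bR\|^2_{\dot B^{3/2}_{2,1}}\mathcal N^2\,ds$. By Proposition~\ref{prop:reg} and Gronwall's lemma, $\mathcal N\le C_0$.

For $0<\ell\le5/2$, let $\Phi(t)=\|\bR\|_{\widetilde L^\infty([t,\infty);\dot B^\ell_{2,1})}$. This function is finite and nonincreasing. We apply \eqref{L1} from time $t\ge1$ to times beyond $2t$, and use \eqref{tame} together with
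\[
\sum_{k<0}2^{(\ell+\varrho)k}e^{-\lambda_kt}\lesssim t^{-(\ell+\varrho)/2}.
\]
We obtain
\[
\Phi(2t)\le C_0t^{-(\ell+\varrho)/2}+C\big(e^{-c_0t}+\|\bR\|_{L^2([t,\infty);L^\infty)}\big)\Phi(t).
\]
The coefficient of $\Phi(t)$ is less than $1/8$ for large $t$, while $(\ell+\varrho)/2\le2$. Iteration gives $\Phi(t)\le C_0(1+t)^{-(\ell+\varrho)/2}$. The $L^2$ estimate follows by interpolating $(\bV,\widetilde w)$ between $\dot B^{-\varrho}_{2,\infty}$ and $\dot B^1_{2,1}$. \qed

\section{Blow-up below the threshold}\label{sec:blow}

As in Lindblad's examples \cite{Lin}, we take data that are planar on a domain of dependence, and look for a Riccati inequality along characteristics. The additional difficulty here is the non-propagating mode. We control it by averaging over a thin characteristic strip.

Put $\mathbf p=\nabla u$, $v=u_t$ and $m=\tau u_{tt}+\nu u_t-\beta\Delta u-Q$. Then \eqref{JMGT} becomes
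\begin{equation}\label{system}
\mathbf p_t=\nabla v,\qquad\tau v_t-\beta\operatorname{div}\mathbf p=Q-\nu v+m,\qquad\beta m_t=-(Q-\nu v+m).
\end{equation}
This is a semilinear symmetric hyperbolic system with maximal speed $c$. Its $H^j$ energy estimates show that a solution with $C_c^\infty$ data continues as long as $\|\p u\|_\infty$ stays bounded. So it is enough to bound $T^*$. We write $x=(x_1,x')$.

\begin{lemma}\label{lem:blow}
There are $\delta_*,C_*>0$ with the following property. Let $K\ge0$, $A,d>0$ and $0<T\le1$ satisfy $d(1+K)^2(1+A)\le\delta_*$. Set
\[
D=\{x:|x'|^2\le2cx_1,\ |x|\le2cT+d\},\qquad\Lambda=\frac K{c\tau}-\gamma.
\]
Let $u_0,u_1\in C_c^\infty$ be real and $u_2=0$. Assume that $u_0=-Kx_1$ near $D$, that $\nabla_{x'}u_1=0$ on $D$, that $0\le u_1\le A=u_1(0)$, and that $u_1=0$ for $x_1\ge d$. If $T^*>T$, then
\[
A\int_0^Te^{\Lambda t}\,dt\le C_*.
\]
\end{lemma}

\begin{proof}
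Consider the points $(t,x)=(t,(ct+y)e_1)$ with $0\le t\le T$ and $0\le y\le d$. Their backward cones have bases in $D$. The $x'$-derivatives of $(\mathbf p,v,m)$ solve the linearization of \eqref{system} and vanish initially on $D$. They therefore vanish in these cones, and so does $\nabla_{x'}u$. If $y=d$, the base lies in $\{x_1\ge d\}$, and the solution in the cone is the stationary state $(-Ke_1,0,-K^2)$.

At these points put
\[
p=\p_1u+K,\qquad n=m+K^2,\qquad r=v-cp,\qquad l=v+cp.
\]
In the variables $(t,y)$, system \eqref{system} reads
\begin{equation}\label{char}
\p_tr=S,\qquad(\p_t-2c\p_y)l=S,\qquad(\p_t-c\p_y)n=-S/c^2,
\end{equation}
where $\tau S=\kappa v^2+p^2-2Kp-\nu v+n$. With $K'=1+K$, we have
\[
S=\mathsf q+\Lambda r+O\big(K'(|l|+|n|)\big),\qquad\mathsf q=(\kappa v^2+p^2)/\tau\gtrsim r^2.
\]
On $y=d$ we have $l=n=0$. At $t=0$ we have $r=l=u_1$ and $n=\nu u_1-\kappa u_1^2$.

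Let $\omega=e^{-\Lambda t}$, and define the average
\[
\langle f\rangle(t)=\frac12f(t,0)+\frac1{2d}\int_0^df(t,y)\,dy.
\]
Set
\[
I(t)=\int_0^t\omega\langle\mathsf q\rangle\,ds,\qquad E(t)=\sup_{0\le y\le d}\int_0^t\omega\,(|l|+|n|)(s,y)\,ds.
\]
Integrating the first equation of \eqref{char} gives
\begin{equation}\label{r}
\omega\langle|r|\rangle\le A+I+CK'E,\qquad\omega\langle r\rangle\ge A/2+I-CK'E.
\end{equation}

Since $-\Lambda\le\gamma$, we have $(\p_t-2c\p_y)(\omega|l|)\le\omega(|S|+\gamma|l|)$, and a similar inequality for $n$. Integrate these over $[0,t]\times[y,d]$, and then use the first bound in \eqref{r} and $T\le1$. We get
\begin{align*}
E&\lesssim dA(1+A)+\int_0^t\!\!\int_0^d\omega\big(\mathsf q+K'(|r|+|l|+|n|)\big)\,dy\,ds\\
&\lesssim dA(1+A)+dK'(A+I+K'E).
\end{align*}
For small $\delta_*$ this implies $K'E\lesssim\delta_*(A+I)$. The second bound in \eqref{r} then gives $\omega\langle r\rangle\ge(A+I)/4$. By Jensen's inequality,
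\[
I'=\omega\langle\mathsf q\rangle\gtrsim\omega\langle r\rangle^2\gtrsim e^{\Lambda t}(A+I)^2.
\]
Dividing by $(A+I)^2$ and integrating, we find $\int_0^Te^{\Lambda t}\,dt\lesssim1/A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blow}}
We may decrease $T$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$.

(i) Take $K=0$ and $u_0=0$. Choose $A$ with $A\int_0^Te^{-\gamma t}\,dt>C_*$, and then $j_0\geq1$ such that $d=4^{-j_0}$ satisfies $d(1+A)\le\delta_*$. Let
\[
u_1=\frac AM\sum_{j=j_0+1}^{j_0+M}f^{(j)},\qquad f^{(j)}(x)=\chi(4^jx_1)\,\chi\Big(\frac{2^j|x'|}{4\sqrt c}\Big).
\]
If $x\in D$ and $\chi(4^jx_1)\ne0$, then $|x'|\le\sqrt{2c}\,2^{-j}$, so the second factor equals one near $x$. Hence $\nabla_{x'}u_1=0$ on $D$. Lemma~\ref{lem:blow} gives $T^*\le T$ for every $M$.

We have $\|f^{(j)}\|_2\lesssim4^{-j}$ and $\|f^{(j)}\|_{H^2}\lesssim4^j$. Thus $2^k\|\Delta_kf^{(j)}\|_2\lesssim2^{-|k-2j|}$, and
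\[
\|u_1\|_{B^1_{2,q}}\lesssim AM^{1/q-1}\to0\qquad(M\to\infty).
\]

(ii) We may assume $s>0$. Let $\theta=(3/2-s)/2$ and, for small $T$,
\[
K=T^{-1-\theta},\qquad A=\exp(-T^{-\theta/2}),\qquad d=\frac{\delta_*}{2(1+K)^2}.
\]
Define
\[
u_0=-Kx_1\,\chi\Big(\frac{|x|}{8cT}\Big),\qquad u_1=A\,\chi(x_1/d)\,\chi(|x'|).
\]
For small $T$ we have $D\subset\{|x|\le3cT\}$, and the hypotheses of Lemma~\ref{lem:blow} hold. Since $\Lambda T\approx T^{-\theta}$,
\[
A\int_0^Te^{\Lambda t}\,dt\ge\tfrac12ATe^{\Lambda T/2}\to\infty\qquad(T\to0).
\]
So $T^*\le T$ for small $T$. Finally, $\|u_0\|_{B^s_{2,1}}\lesssim KT^{5/2-s}=T^\theta$ and $\|u_1\|_{H^N}\lesssim Ad^{-N}$, and both bounds tend to zero with $T$. \qed

\appendix
\section{Analytic tools}\label{app}

\subsection{Product estimates}
By inspection of Fourier supports,
\begin{equation}\label{bony}
\Delta_k(hf)=\Delta_k(h_{<k-3}f_{\sim k})+\sum_{j\ge k-3}\Delta_k(h_jf_{\le j+5}).
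\end{equation}
For $j>k+3$, the factor $f_{\le j+5}$ may be replaced by $f_{\sim j}$. For $-1/2<s<3/2$ and $1\le q\le\infty$, this gives
\begin{equation}\label{prod}
\|\Delta_k(hf)\|_{L^qL^2}\lesssim2^{(1-s)k}\|h\|_{L^\infty\dot B^{1/2}_{2,\infty}}\sup_j2^{sj}\|f_j\|_{L^qL^2}.
\end{equation}
Indeed, in the first term and for $j\le k+3$ we put the low-frequency factor in $L^\infty_x$. For $j>k+3$ we use Bernstein's inequality from $L^1$ to $L^2$.

We also use the following standard consequences of the paraproduct and remainder estimates in \cite[Chapter 2]{BCD}. For $s>0$ and $0<\varrho\le3/2$,
\begin{gather}
\|hf\|_{\widetilde L^2B^s_{2,1}}\lesssim\|h\|_{L^2L^\infty}\|f\|_{\widetilde L^\infty B^s_{2,1}}+\|f\|_{L^2L^\infty}\|h\|_{\widetilde L^\infty B^s_{2,1}},\label{tame}\\
\|hf\|_{\widetilde L^2B^s_{2,1}}\lesssim\|h\|_{L^2L^\infty}\|f\|_{\widetilde L^\infty B^s_{2,1}}+\|f\|_{L^2B^{-1}_{\infty,\infty}}\|h\|_{\widetilde L^\infty B^{s+1}_{2,1}},\label{tame2}\\
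\|hf\|_{\dot B^{-\varrho}_{2,\infty}}\lesssim\|h\|_{\dot B^{3/2}_{2,1}}\|f\|_{\dot B^{-\varrho}_{2,\infty}}.\label{neg}
\end{gather}
Estimate \eqref{tame} holds in homogeneous spaces as well.

\subsection{The damped wave equation}
Let $k\ge0$, and let $f$ have spectrum in $2^{k-4}\le|\xi|\le2^{k+4}$. With time ranging over $\R$, the free wave $w=e^{\pm ict|D|}f$ satisfies
\begin{equation}\label{free}
\begin{gathered}
\|w\|_{L^4_xL^2_t}\lesssim2^{k/4}\|f\|_2,\qquad\|w\|_{L^2(\R\times B(x_0,r))}\lesssim r^{1/2}\|f\|_2,\\
\|w\|_{L^qL^\infty}\lesssim2^{(3/2-1/q)k}\|f\|_2\quad(q>2).
\end{gathered}
\end{equation}
The last bound is the Strichartz estimate \cite[Chapter 8]{BCD}. The first two follow, by polar coordinates and Plancherel's theorem in $t$, from the Stein--Tomas \cite{Tom} and Agmon--H\"ormander \cite{AH} inequalities on the sphere $|\xi|=\rho$:
\[
\|\widehat{\varphi\,dS}\|_4\lesssim\rho^{1/4}\|\varphi\|_{L^2(dS)},\qquad\|\widehat{\varphi\,dS}\|_{L^2(B(x_0,r))}\lesssim r^{1/2}\|\varphi\|_{L^2(dS)}.
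\]
We also need the resolvent estimate of Kenig, Ruiz and Sogge \cite{KRS} in $\R^3$:
\begin{equation}\label{KRS}
\|(-\Delta-\zeta)^{-1}f\|_4\lesssim|\zeta|^{-1/4}\|f\|_{4/3},\qquad\zeta\in\mathbb C\setminus[0,\infty).
\end{equation}

\begin{lemma}\label{lem:wave}
Let $k\ge0$. Suppose that $y$ has spectrum in $2^{k-3}\le|\xi|\le2^{k+3}$ and solves $c^{-2}(\p_t+\gamma)^2y-\Delta y=F$ on $[0,T]$. Then, uniformly in $T$,
\[
\|y_t\|_{S_k}+2^k\|y\|_{S_k}\lesssim\|y_t(0)\|_2+2^k\|y(0)\|_2+\|F\|_{N_k}.
\]
\end{lemma}

\begin{proof}
Extend $F$ by zero in time. After a further projection, both parts of a decomposition $F=F'+F''$ have spectrum in $2^{k-4}\le|\xi|\le2^{k+4}$. The functions $(\p_t+\gamma\pm ic|D|)y$ solve first-order equations with source $c^2F$ and propagators $W(t)=e^{-\gamma t\pm ict|D|}$. The contribution of the data is bounded by \eqref{free}, with $1/q=(1-\eta)/2$, and H\"older's inequality in time. So we take zero data and study
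\[
h(t)=\int_0^tW(t-s)F(s)\,ds.
\]

\emph{Step 1. Energy.}
For any interval $J=[s_0,s_1]$,
\begin{equation}\label{dual}
\Big\|\int_JW(s_1-s)F(s)\,ds\Big\|_2\lesssim\|1_JF\|_{N_k}.
\end{equation}
This follows from the Cauchy--Schwarz inequality for $F'$, and from the dual of the first bound in \eqref{free} for $F''$. It gives the $L^\infty L^2$ estimate. Since $4/3\le2$, Minkowski's inequality shows that, for disjoint intervals $J$,
\begin{equation}\label{orth}
\sum_J\|1_JF\|^2_{N_k}\lesssim\|F\|^2_{N_k}.
\end{equation}
Applying \eqref{dual} on unit intervals and using the factor $e^{-\gamma t}$, we get $\sum_{n\in\mathbb N}\|h(n)\|_2^2\lesssim\|F\|_{N_k}^2$.

\emph{Step 2. Norms of the form $L^2_tX$.}
We use a dyadic decomposition in time, in the spirit of Christ and Kiselev \cite{CK}. Suppose that $\|W(t)f\|_{L^2(\R_+;X)}\le\alpha\|f\|_2$ and $\|f\|_X\le\alpha'\|f\|_2$ for all $f$ with the above spectrum. With $t_i=2^{-i}\lfloor2^it\rfloor$, write
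\[
h(t)=W(t-t_0)h(t_0)+\sum_{i=1}^lW(t-t_i)\int_{t_{i-1}}^{t_i}W(t_i-s)F\,ds+\int_{t_l}^tW(t-s)F\,ds.
\]
On a dyadic interval of length $2^{-i}$, the $i$th term of the sum is either zero or a homogeneous wave generated by $F$ on the preceding interval of the same length. Therefore Step~1 gives
\[
\|h\|_{L^2X}\lesssim\big(\alpha(1+l)+\alpha'2^{-l/2}\big)\|F\|_{N_k}.
\]
We make three choices:
\begin{itemize}
\item $X=L^2$, with $\alpha,\alpha'\approx1$ and $l=0$;
\item $X=L^2(B(x_0,r))$, with $\alpha\approx r^{1/2}$, $\alpha'=1$ and $2^{-l}\approx r$;
\item $X=L^\infty$, with $\alpha\approx2^{(1+\eta/2)k}$, $\alpha'\approx2^{3k/2}$ and $l=k$.
\end{itemize}
These bound all parts of the $S_k$ norm except $L^4_xL^2_t$.

\emph{Step 3. The norm $L^4_xL^2_t$.}
If $F=F'$, then
\[
|h(t,x)|^2\lesssim\int\big|\big(e^{\pm ic(t-s)|D|}F(s)\big)(x)\big|^2\,ds.
\]
Integrate in $t$ and take the $L^2_x$ norm. By Minkowski's inequality and \eqref{free}, $\|h\|_{L^4_xL^2_t}\lesssim2^{k/4}\|F\|_{L^2L^2}$.

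If $F=F''$, we return to $y$, extended by zero for $t<0$, and take the Fourier transform in time:
\[
\widehat y(\omega)=(-\Delta-\zeta)^{-1}\widehat F(\omega),\qquad\zeta=c^{-2}(\omega-i\gamma)^2\notin[0,\infty).
\]
We claim that
\[
(|\omega|+2^k)\|\widehat y(\omega)\|_4\lesssim2^{k/2}\|\widehat F(\omega)\|_{4/3}.
\]
If $2^{k-5}\le|\zeta|^{1/2}\le2^{k+5}$, this is \eqref{KRS}. Otherwise $\big||\xi|^2-\zeta\big|\gtrsim4^k+|\zeta|$ on the spectrum, and the claim follows from Bernstein's inequalities $L^{4/3}\to L^2\to L^4$.

By Minkowski's inequality, $\|\cdot\|_{L^4_xL^2_\omega}\le\|\cdot\|_{L^2_\omega L^4_x}$ and $\|\cdot\|_{L^2_\omega L^{4/3}_x}\le\|\cdot\|_{L^{4/3}_xL^2_\omega}$. Plancherel's theorem in time now gives
\[
\|y_t\|_{L^4_xL^2_t}+2^k\|y\|_{L^4_xL^2_t}\lesssim2^{k/2}\|F\|_{L^{4/3}_xL^2_t},
\]
which is the required bound.
\end{proof}

\end{document}
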